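\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A (splitting criteria)}
\newtheorem*{thmB}{Theorem B (Chern class criterion)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\red}{{\rm red}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\claim}[1]{\smallskip\noindent\textit{Claim #1}\quad}
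\let\les\leqslant
\let\ges\geqslant
\let\sm\setminus

\begin{document}

\title[Horrocks' criterion along partially ample divisors]{Horrocks' criterion along partially ample divisors: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an arbitrary effective $(n-5)$-ample divisor on a smooth complex projective $n$-fold $X$. We prove that the splitting of vector bundles on $X$ can be tested on $D$ if and only if $H^1(X,M)\to H^1(D,M_D)$ is injective for every line bundle $M$. The same holds for the members of $|dL|$, where $L$ is $(n-3)$-ample and $d$ exceeds a bound which does not depend on the vector bundle. Examples show that neither $n-5$ nor $n-3$ can be increased. The main tool is a sharpening of Bogomolov's inequality on varieties whose line bundles have small first cohomology.
\end{abstract}

\maketitle

\section*{Introduction}

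A vector bundle \emph{splits} if it is a direct sum of line bundles. On $\PP^n$, $n\ges3$, this property can be tested on a hyperplane, by a theorem of Horrocks \cite{hor}. Bakhtary \cite{ba} proved that it can be tested on any ample divisor of a smooth projective $2$-split variety of dimension $n\ges4$. Here $X$ is called \emph{$s$-split} if $H^i(X,M)=0$ for $1\les i\les s$ and all $M\in\Pic(X)$.

Halic \cite{hal}, continuing \cite{hal0}, considered divisors $D\in|dL|$ with $L$ only $q$-ample in the sense of \cite{totaro}. His main theorem says that the splitting of $V_D$ forces that of $V$ in three situations:
\begin{enumerate}
\item[(H1)] $q\les n-3$, $D$ is reduced or irreducible, and $d$ is large \emph{in terms of $V$};
\item[(H2)] $q\les n-4$, $X$ is $2$-split, and $D$ is \emph{smooth};
\item[(H3)] $q\les n-4$, $X$ is $1$-split, $L$ is \emph{globally generated}, and $D\in|L|$ is \emph{very general}, in a sense which depends on $V$.
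\end{enumerate}

Our purpose is to determine which divisors can serve as test divisors for all vector bundles at once. Extensions of line bundles suggest the condition
\begin{equation}\label{star}\tag{$\star$}
H^1(X,M)\to H^1(D,M_D)\ \text{ is injective, for all }M\in\Pic(X).
\end{equation}
It holds for every $D$ if $X$ is $1$-split. We measure the positivity of $D$ by the cohomological dimension of its complement; if $D$ is $q$-ample, then $\cd(X\sm D)\les q$ (cf. \cite[Proposition 5.1]{ottem}).

\begin{thmA}
Let $X$ be a smooth complex projective variety of dimension $n$, and $D$ an effective divisor, possibly singular, reducible or non-reduced. Assume one of the following:
\begin{enumerate}
\item[(a)] $\cd(X\sm D)\les n-5$.
\item[(b)] $\cd(X\sm D)\les n-4$ and $X$ is $2$-split.
\item[(c)] $\cd(X\sm D)\les n-3$ and $H^2(X,\Omega^1_X(-D))=H^2(X,\Omega^2_X(-D))=0$. If $L$ is $(n-3)$-ample, this holds for all $D\in|dL|$ with $d\ges d_0(X,L)$.
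\end{enumerate}
Then the equivalence
$$[\,V\text{ splits}\ \Leftrightarrow\ V_D\text{ splits}\,]$$
holds for all vector bundles $V$ on $X$ if and only if \eqref{star} is satisfied.
\end{thmA}

Case (a) is new already for ample divisors. For $q\les n-5$, it removes the global generation and the genericity from (H3), and it replaces `$1$-split' by the exact condition. Case (b) removes the smoothness from (H2). On $1$-split varieties, case (c) makes the bound in (H1) independent of $V$.

The numerical assumptions are optimal (cf. Section \ref{sct:expl}). In particular, one might expect the common generalization of (H2) and (H3), with $q\les n-4$, $X$ $1$-split and $D$ smooth. \emph{This is false}: we construct a $1$-split Fano fourfold and a non-split bundle of rank two on it, which splits along a smooth member of an ample, base point free linear system. So the genericity in (H3) cannot be dropped for $q=n-4$, and that case of (H3) is not contained in Theorem A. We do not classify the test divisors outside the cases (a)--(c). However, without any positivity assumption on $D$, we can say which bundles are responsible for the failure.

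\begin{thmB}
Let $n\ges3$ and let $D\neq0$ be any effective divisor which satisfies \eqref{star}. Assume that $V_D\cong W_D$, where $W$ is a split bundle on $X$. Then $V$ splits if and only if $c_2(V)=c_2(W)$ in $H^4(X,\QQ)$.
\end{thmB}

Criteria involving $c_2$ go back to Elencwajg--Forster \cite[Corollary 2.12]{ef}, who compare a bundle on $\PP^n$ with its generic splitting type (see also \cite{br}). Yu \cite{yu} treats bundles on toric varieties whose restrictions to the invariant curves agree with those of $\bigoplus L_i$, assuming that all the $L_i\otimes L_{i+1}^{-1}$ are nef. Theorem B requires no such ordering of the summands.

The proofs of (H1) and (H2) lift the splitting through the thickenings of $D$. In our setting the obstruction groups need not vanish, and we study instead the Harder--Narasimhan filtration of $V$, as is also done in \cite{yu}. When the summands are not numerically proportional, the usual Bogomolov inequality is too weak to determine this filtration. The two ingredients which close the gap hold whenever $h^1(X,M^m)=o(m^n)$ for all line bundles $M$, and are proved in the appendices:
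\begin{itemize}
\item a class which is pseudo-effective on one prime divisor is pseudo-effective on $X$ (cf. Proposition \ref{prop:psef});
\item a sharpened Bogomolov inequality (cf. Theorem \ref{thm:bog}).
\end{itemize}

In what follows, $X$ is a smooth complex projective variety of dimension $n\ges3$, and $D\neq0$ is an effective divisor, viewed as a subscheme. We write $\tilde D$ for the disjoint union of resolutions of the prime components of $D$, and $N^1(X)\subset H^2(X,\QQ)$ for the space of rational divisor classes. Stability always means slope stability.


\section{The numerical splitting principle}\label{sct:principle}

We start by recalling the Lefschetz properties that we need.

\begin{lemma}\label{lm:lef}
Assume that $\cd(X\sm D)\les n-c$, with $c\ges2$.
\begin{enumerate}
\item[(i)] For any vector bundle $U$, the map $H^0(X,U)\to\varprojlim_kH^0(kD,U_{kD})$ is bijective. Moreover, $D$ is connected and meets every prime divisor of $X$.
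\item[(ii)] The map $H^i(X,\QQ)\to H^i(D,\QQ)$ is bijective for $i\les c-2$. For $i\les c-1$, both this map and $H^i(X,\QQ)\to H^i(\tilde D,\QQ)$ are injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first statement is \cite[III, Theorem 3.4]{hart}; for $U=\cO_X$ it gives the connectedness. A prime divisor disjoint from $D$ would force $\cd(X\sm D)\ges n-1$.

(ii) As in \cite[Section 5]{ottem}, the Hodge--de Rham spectral sequence gives $H^j(X\sm D,\CC)=0$ for $j>2n-c$, so $H^i(X,D;\QQ)=0$ for $i<c$. The restrictions to $D$ and to $\tilde D$ have the same kernel, by \cite[Proposition 8.2.7]{del}.
\end{proof}

\begin{definition}
We call $X$ \emph{asymptotically $1$-split} if $h^1(X,M^m)=o(m^n)$, as $m\to\infty$, for every $M\in\Pic(X)$.
\end{definition}

\begin{lemma}\label{lm:star}
If \eqref{star} holds, then $X$ is asymptotically $1$-split and $\cd(X\sm D)\les n-2$.
\end{lemma}

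\begin{proof}
First, $h^1(X,M^m)\les h^1(D,M_D^m)=O(m^{n-1})$. Second, all the maps $H^1(M(-D))\to H^1(M)$ are zero, so by Serre duality all the maps $H^{n-1}(M)\to H^{n-1}(M(D))$ are zero. Also $H^n(M(kD))=0$ for $k\gg0$. Hence
$$H^i(X\sm D,M)=\varinjlim_k H^i(X,M(kD))=0,\quad\text{for }i\ges n-1.$$
Every coherent sheaf on $X\sm D$ is a quotient of a sum of such line bundles, and we conclude by descending induction on $i$.
\end{proof}

\begin{definition}\label{def:type}
Let $V$ be a vector bundle of rank $r$ on $X$, and let $0=U_0\subset\dots\subset U_r=V_D$ be a filtration with invertible quotients $\ell_i=U_i/U_{i-1}$. We call it \emph{numerically extendable} if there are $\lambda_1,\dots,\lambda_r\in N^1(X)$ such that
\begin{equation}\label{eq:type}
\lambda_i|_{\tilde D}=c_1(\ell_i)|_{\tilde D}\ \text{ in }H^2(\tilde D,\QQ),\qquad
2\ch_2(V)=\sum_i\lambda_i^2\ \text{ in }H^4(X,\QQ).
\end{equation}
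The same term applies to a splitting $V_D=\bigoplus\ell_i$.
\end{definition}

We will use twice the following elementary fact. Let $a_i$ and $b_1\ges\dots\ges b_r$ be real numbers with the same sum, such that $b_1+\dots+b_s\les a_1+\dots+a_s$ whenever $b_s>b_{s+1}$. Abel summation gives $\sum b_i(a_i-b_i)\ges0$, that is
\begin{equation}\label{eq:abel}
\sum a_i^2-\sum b_i^2\ \ges\ \sum(a_i-b_i)^2.
\end{equation}

\begin{theorem}\label{thm:principle}
Let $V$ be a vector bundle on $X$.
\begin{enumerate}
\item[(i)] Assume that $X$ is asymptotically $1$-split and $\cd(X\sm D)\les n-2$. If $V_D$ has a numerically extendable filtration, then $V$ is a successive extension of line bundles.
\item[(ii)] Assume \eqref{star}. If $V_D$ has a numerically extendable splitting, then $V$ splits.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lm:star}, the hypotheses of (i) hold in both cases. For $0\neq\lambda\in N^1(X)$, the polynomial $H\mapsto\lambda H^{n-1}$ is non-zero, by the Hodge index theorem. So we can choose an ample divisor $H$ such that $\deg\lambda:=\lambda H^{n-1}$ takes distinct values on distinct members of $\{\lambda_1,\dots,\lambda_r\}$. Let $\nu_1,\dots,\nu_r$ be the classes $\lambda_i$, reordered so that $a_i:=\deg\nu_i$ is non-increasing. Recall that non-zero pseudo-effective classes have positive degree. By the last statement of Proposition \ref{prop:psef}, we have $c_1(V)=\sum\lambda_i$.

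\claim{1} If $F\subset V$ is a subsheaf of rank $s$, then $\deg c_1(F)\les a_1+\dots+a_s$. In the case of equality, $c_1(F)=\nu_1+\dots+\nu_s$.

Let $E$ be a prime component of $D$, and let $k\ges0$ be the vanishing order of $\det F\to\bigwedge^sV$ along $E$. The bundle $\bigwedge^sV_E$ is filtered by the line bundles $\ell_I=\bigotimes_{i\in I}\ell_i|_E$, with $|I|=s$. Thus there is a non-zero map $(\det F)(kE)|_E\to\ell_I$, for some $I$. Proposition \ref{prop:psef} shows that $\sum_{i\in I}\lambda_i-c_1(F)-kE$ is pseudo-effective on $X$, hence so is $\sum_{i\in I}\lambda_i-c_1(F)$. This gives the inequality. If equality holds, the latter class is zero and the $\lambda_i$, $i\in I$, have degrees $a_1,\dots,a_s$. By the choice of $H$, they are $\nu_1,\dots,\nu_s$.

\claim{2} The Harder--Narasimhan slopes $\mu_1\ges\dots\ges\mu_r$ of $V$, counted with multiplicities, are $a_1,\dots,a_r$. A Harder--Narasimhan factor of slope $a_i$ has $c_1/\rk=\nu_i$.

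Claim 1 and \eqref{eq:abel} give $\sum a_i^2-\sum\mu_i^2\ges\sum(a_i-\mu_i)^2$. By Theorem \ref{thm:bog}, the left-hand side is non-positive. So $\mu_i=a_i$, and the equality case of Claim 1 applies to each step of the filtration.

\claim{3} There is a stable sub-bundle $G\subset V$, with $c_1(G)=\rk(G)\,\nu_1$, which carries a projectively flat Hermitian metric.

We follow the usual analysis of the equality in Bogomolov's inequality (cf. \cite[Theorem 2]{sim}, \cite[IV, Theorem 4.1]{nak}). Refine the Harder--Narasimhan filtration to one with stable torsion free quotients $G_1,G_2,\dots$, of ranks $r_1,r_2,\dots$. If $G_k$ has slope $a_i$, write $c_1(G_k)=r_k(\nu_i+\eta_k)$, so $\deg\eta_k=0$. By Claim 2, the sum of the $r_k\eta_k$ over each Harder--Narasimhan factor is zero. Therefore
\begin{align*}
2\ch_2(V)H^{n-2}&=\sum_k2\ch_2(G_k)H^{n-2}\les\sum_k2\ch_2(G_k^{\vee\vee})H^{n-2}\les\sum_k\frac{c_1(G_k)^2}{r_k}H^{n-2}\\
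&=\sum_i\lambda_i^2H^{n-2}+\sum_kr_k\eta_k^2H^{n-2}\les\sum_i\lambda_i^2H^{n-2},
\end{align*}
by Bogomolov's inequality and the Hodge index theorem. In view of \eqref{eq:type}, the three inequalities are equalities. The first one shows that $G_k=G_k^{\vee\vee}$, for all $k$, on an open set $X^0$ whose complement has codimension at least three. The third one gives $\eta_k=0$. The second one implies that $G_k^{\vee\vee}$ is locally free, with a projectively flat Hermitian metric: by \cite[Corollary 3]{bs}, this is true for any stable reflexive sheaf which realizes the equality in Bogomolov's inequality.

The groups $H^0$ and $H^1$ of a vector bundle do not change when we pass from $X$ to $X^0$. Hence the successive extensions which build $V_{X^0}$ extend to successive extensions of the bundles $G_k^{\vee\vee}$ on $X$, and the resulting bundle is $V$. We take $G:=G_1^{\vee\vee}$.

\claim{4} Any non-zero homomorphism $\varphi:G|_{D_\red}\to\ell_i|_{D_\red}$ is an isomorphism. If one exists, then $\rk G=1$ and $c_1(G)=\lambda_i$.

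Locally in the analytic topology, $G$ has holomorphic frames in which the metric is a scalar matrix; call them adapted. Two adapted frames differ by a holomorphic unit times a constant unitary matrix. So the endomorphisms which are constant in adapted frames form a local system $\mathbb E\subset\cEnd(G)$.

Let $\tilde E$ be a component of $\tilde D$ on which $\varphi$ is not identically zero, and let $\varphi_j$ be the components of $\varphi$ with respect to an adapted frame and a local frame of $\ell_i$. Then
$$T:=\frac{\sqrt{-1}}{2\pi}\,\partial\bar\partial\log\sum_j|\varphi_j|^2$$
is a globally defined closed positive current on $\tilde E$, in the class $\lambda_i-\nu_1$. By Proposition \ref{prop:psef}, $\lambda_i-\nu_1$ is pseudo-effective on $X$. Its degree is non-positive, so $\lambda_i=\nu_1$ and $T=0$. Thus $\log\sum|\varphi_j|^2$ is pluriharmonic, which means that $\varphi$ has no zeros on $\tilde E$ and that the map $[\varphi_1:\varphi_2:\cdots]$ is locally constant.

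Since $D$ is connected, $\varphi$ vanishes nowhere. The orthogonal projection $\Pi$ onto the line $(\Ker\varphi)^\perp$ is a continuous section of $\cEnd(G)$ over $D$. In adapted frames it is locally constant on $\tilde D$, hence on $D$, because $\tilde D\to D$ is proper and surjective. So $\Pi$ is a section of $\mathbb E|_D$, and it extends to a section of $\mathbb E$ on an analytic neighbourhood of $D$. By GAGA and Lemma \ref{lm:lef}(i), it extends to an endomorphism of $G$ on $X$. But $G$ is stable, so $\Pi$ is a scalar and $\rk G=1$. The claim is proved.

\smallskip
We conclude by induction on $r$. Let $V':=V/G$.

(i) We may assume that $D$ is reduced. Let $i$ be minimal such that $G_D\subset U_i$. By Claim 4, $G_D\to\ell_i$ is an isomorphism. Then $V'_D$ is filtered by the $\ell_j$, $j\neq i$, and $2\ch_2(V')=\sum_{j\neq i}\lambda_j^2$. So the induction hypothesis applies to $V'$.

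(ii) One of the projections $G_D\to\ell_i$ is non-zero on $D_\red$. By Claim 4 and Nakayama's lemma, it is an isomorphism on $D$. Hence $0\to G\to V\to V'\to0$ splits on $D$, and $V'_D\cong\bigoplus_{j\neq i}\ell_j$ is a numerically extendable splitting. By induction, $V'$ splits. The extension class lies in $H^1(X,V'^\vee\otimes G)$ and restricts to zero on $D$, so it vanishes by \eqref{star}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $E$ be a prime component of $D$. By Lemma \ref{lm:star} and Proposition \ref{prop:psef}, line bundles on $X$ with isomorphic restrictions to $E$ have the same class in $N^1(X)$. In particular, $c_1(V)=c_1(W)$. If also $c_2(V)=c_2(W)$, then the splitting of $V_D$ given by $W$ is numerically extendable, and Theorem \ref{thm:principle}(ii) applies. Conversely, if $V$ splits, the Krull--Schmidt theorem \cite{at} on $E$ shows that the summands of $V$ and of $W$ have the same classes, up to order.
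\end{proof}

Next we prove the `only if' part of Theorem A. Bundles of rank two suffice for it.

\begin{proposition}\label{prop:nec}
Assume that $\cd(X\sm D)\les n-2$ and that \eqref{star} fails. Then there is a non-split bundle $V$ of rank two such that $V_D$ splits.
\end{proposition}

\begin{proof}
There is a non-trivial extension $0\to M\to V\overset{\tau}{\to}\cO_X\to0$ which admits a section $\sigma:\cO_D\to V_D$. Suppose that $V=L_1\oplus L_2$, and decompose $\sigma$ and $\tau$ accordingly. The functions $\tau_1\sigma_1$ and $\tau_2\sigma_2$ are constant on the connected scheme $D_\red$, and their sum is $1$. So one of them, say the first, is non-zero. The zero divisor of $\tau_1:L_1\to\cO_X$ is then disjoint from $D$, hence empty by Lemma \ref{lm:lef}(i). Thus $\tau_1^{-1}$ splits the extension, a contradiction.
\end{proof}


\section{Splitting along divisors: a topological approach}\label{sct:top}

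In this section we prove the cases (a) and (b) of Theorem A.

\begin{lemma}\label{lm:class}
If $\cd(X\sm D)\les n-4$ and $\ell\in\Pic(D)$, then $c_1(\ell)\in H^2(D,\QQ)$ is the restriction of a class $\lambda\in N^1(X)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:lef}(ii), $c_1(\ell)$ is the restriction of some $\lambda\in H^2(X,\QQ)$, and $H^2(X,\QQ)\to H^2(\tilde D,\QQ)$ is an injective morphism of Hodge structures. The image of $\lambda$ has type $(1,1)$, so $\lambda$ has type $(1,1)$.
\end{proof}

\begin{theorem}\label{thm:a}
Assume that $\cd(X\sm D)\les n-5$.
\begin{enumerate}
\item[(i)] If \eqref{star} holds and $V_D$ splits, then $V$ splits.
\item[(ii)] If $X$ is $1$-split and $V_{D_\red}$ is merely a successive extension of line bundles, then $V$ splits.
\end{enumerate}
\end{theorem}

\begin{proof}
For (ii), replace $D$ by $D_\red$. In both cases $V_D$ is filtered by line bundles $\ell_i$; let $\lambda_i$ be given by Lemma \ref{lm:class}. The class $2\ch_2(V)-\sum\lambda_i^2$ restricts to zero in $H^4(D,\QQ)$, so it vanishes by Lemma \ref{lm:lef}(ii). Now apply Theorem \ref{thm:principle}. For (ii), note that successive extensions of line bundles split on a $1$-split variety.
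\end{proof}

For $2$-split varieties, the difficulty is that Lemma \ref{lm:lef}(ii) can fail with integer coefficients (cf. \cite{ottem}), so the summands of $V_D$ are only known to extend rationally. We handle this by a variant of Grothendieck's algebraization argument (cf. \cite[IV]{hart}).

\begin{theorem}\label{thm:b}
Assume that $X$ is $2$-split and $\cd(X\sm D)\les n-4$. Then $\Pic(X)\to\Pic(D)$ is surjective, and the splitting of $V_D$ implies that of $V$.
\end{theorem}

\begin{proof}
For $M\in\Pic(X)$, the $2$-split condition gives
\begin{equation}\label{eq:2split}
H^1(D,M_D)=0,\quad\text{and}\quad H^0(D,M_D)=0\ \text{ if }H^0(X,M)=0.
\end{equation}
Let $\ell\in\Pic(D)$. Since $H^1(\cO_D)=0$, the map $c_1:\Pic(D)\to H^2(D,\ZZ)$ is injective. By Lemma \ref{lm:class}, $\ell^e\cong L_D$ for some $e\ges1$ and $L\in\Pic(X)$. Choose local frames of $L$ which restrict to $e$-th powers of frames of $\ell$. On the formal completion $\hat X$ of $X$ along $D$, the transition functions of $L$ have unique $e$-th roots which reduce to those of $\ell$. They define $\hat\ell\in\Pic(\hat X)$ extending $\ell$, with $\hat\ell^e\cong L_{\hat X}$.

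Let $H$ be an ample divisor such that $\ell(H)$ has a section which is not a zero divisor, and let $B\subset D$ be its zero scheme. For $m\ges1$ and $j\ges0$, put $\ell_{m,j}:=\ell((m+1)H-jD)$. The sequence
$$0\to\cO_D(mH-jD)\to\ell_{m,j}\to\ell_{m,j}|_B\to0,$$
together with \eqref{eq:2split} and Lemma \ref{lm:growth}(i), gives
$$\sum_{j\ges0}h^0(\ell_{m,j})\ges\sum_{j\ges0}h^0(\cO_D(mH-jD))\ges h^0(\cO_X(mH)),\qquad h^1(\ell_{m,j})=O\big((m+j)^{n-2}\big).$$
By dualizing a presentation of $\ell^{-1}$ we obtain an exact sequence $0\to\ell\to\cO_D(aH)^{\oplus b}\to\cO_D(a'H)^{\oplus b'}$. With \eqref{eq:2split}, it shows that $H^0(\ell_{m,j})=H^1(\ell_{m,j})=0$ for $j\ges Cm$, where $C$ is a constant. The $\ell_{m,j}$ are the graded pieces of $\hat\ell((m+1)H)$ for the $D$-adic filtration, so
$$h^0\big(\hat X,\hat\ell((m+1)H)\big)\ges\sum_{j}\big(h^0(\ell_{m,j})-h^1(\ell_{m,j})\big)\ges h^0(\cO_X(mH))-O(m^{n-1}).$$
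Hence $\hat\ell((m+1)H)$ has a non-zero section $\sigma$, for $m\gg0$.

By Lemma \ref{lm:lef}(i), $\sigma^e$ comes from a section $\tau$ of a line bundle on $X$, and every component of ${\rm div}(\tau)$ meets $D$. At a closed point $x\in D$, the ring $\cO_{\hat X,x}$ has the same completion as $\cO_{X,x}$. So it is regular, hence factorial, and reduced equations remain reduced in it. It follows that ${\rm div}(\tau)=eR$ for an effective divisor $R$, and that $\sigma$ is locally a unit times the equation of $R$. Therefore $\ell\cong\cO_D(R-(m+1)H)$.

The rest is as in \cite{ba,hal}. If $V_D$ splits, there is now an isomorphism $W_D\to V_D$, with $W$ split on $X$. It lifts to all the thickenings of $D$, since $H^1(D,(W^\vee\otimes V)_D(-kD))=0$ by \eqref{eq:2split}. By Lemma \ref{lm:lef}(i), it lifts to a map $W\to V$. The determinant of this map has no zeros on $D$, hence none on $X$.
\end{proof}


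\section{Splitting along divisors: an infinitesimal approach}\label{sct:inf}

For the case (c) of Theorem A, topology does not suffice. We use instead that a splitting along $D$ controls the Atiyah class of $V$ also in the normal direction. The lifting of the classes $\lambda_i$ below is in the spirit of the infinitesimal Noether--Lefschetz theorem \cite{cggh}.

\begin{theorem}\label{thm:c}
Assume that $\cd(X\sm D)\les n-3$ and
\begin{equation}\label{eq:bott}
H^2(X,\Omega_X^1(-D))=H^2(X,\Omega_X^2(-D))=0.
\end{equation}
Then every splitting of $V_D$ is numerically extendable. Consequently, if \eqref{star} holds and $V_D$ splits, then $V$ splits.
\end{theorem}

If $L$ is $(n-3)$-ample, Serre duality shows that \eqref{eq:bott} holds for all $D\in|dL|$, as soon as $d$ exceeds a bound depending only on $X$ and $L$.

\begin{proof}
Let $V_D=\bigoplus\ell_i$. Cover $X$ by affine open sets on which $V$ has frames whose $i$-th vectors restrict to frames of $\ell_i$. If $f$ is a local equation of $D$, the transition matrices $g=(g_{ij})$ are diagonal modulo $f$. The Atiyah class of $V$ is represented by the \v Cech cocycle $\theta=\{g^{-1}dg\}$, with values in $\cEnd(V)\otimes\Omega^1_X$. We normalize it so that its trace represents $c_1(V)$. Then ${\rm tr}(\theta\cup\theta)$ represents $2\ch_2(V)\in H^2(X,\Omega_X^2)$.

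The restriction of $\theta$ to $D$ decomposes into cocycles $\theta_{ij}=\{g_{ii}^{-1}dg_{ij}\}$ with values in $\ell_j^{-1}\otimes\ell_i\otimes\Omega_X^1|_D$. For $i\neq j$, the function $g_{ij}$ is divisible by $f$, so $dg_{ij}$ is a multiple of $df$ modulo $f$. The subsheaf $\cO_D\,df\subset\Omega^1_X|_D$ does not depend on $f$, and $df\wedge df=0$. So $\theta_{ij}\cup\theta_{ji}=0$ for $i\neq j$, and
$$2\ch_2(V)|_D=\sum_i[\theta_{ii}]^2\quad\text{in }H^2(D,\Omega_X^2|_D).$$
By the first vanishing in \eqref{eq:bott}, $[\theta_{ii}]\in H^1(D,\Omega^1_X|_D)$ lifts to some $\lambda_i\in H^1(X,\Omega_X^1)$. By the second, $H^2(X,\Omega_X^2)\to H^2(D,\Omega_X^2|_D)$ is injective. Hence $2\ch_2(V)=\sum\lambda_i^2$ in $H^{2,2}(X)$.

The pull-back of $\lambda_i$ to $\tilde D$ is the rational class $c_1(\ell_i)$. Since $H^2(X,\QQ)\to H^2(\tilde D,\QQ)$ is injective by Lemma \ref{lm:lef}(ii), $\lambda_i$ is rational too, so it belongs to $N^1(X)$. The last statement follows from Theorem \ref{thm:principle}(ii).
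\end{proof}

Theorem A is the union of Proposition \ref{prop:nec} and Theorems \ref{thm:a}, \ref{thm:b} and \ref{thm:c}.

\begin{example}\textbf{(Toric varieties).}
On a smooth projective toric variety of dimension $n\ges3$, Bott vanishing and Serre duality give \eqref{eq:bott} for all ample $D$. If $X$ is also $1$-split, splitting can therefore be tested on \emph{every} ample effective divisor.\footnote{This includes all surfaces in $\PP^3$. The last section of the arXiv version of \cite{ba} asserts that $\Omega^1_{\PP^3}$ splits on a smooth quadric, but the computation there takes the conormal bundle to be $\cO(-1,-1)$ instead of $\cO(-2,-2)$.} This applies to $\PP^2\times\dots\times\PP^2$, with at least two factors. These varieties are not $2$-split, and the reduction along arbitrary divisors in \cite[Section 2]{hal} stops at them.
\end{example}

\begin{example}\textbf{(Abelian varieties).}
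Let $X$ be an abelian variety of Picard number one, with $n\ges3$. It is not $1$-split. But every $D$ is ample, and $\cO_X$ is the only line bundle with $H^1\neq0$. So \eqref{star} and \eqref{eq:bott} hold, and splitting can be tested on every non-zero effective divisor.
\end{example}


\section{Optimality of the criteria}\label{sct:expl}

The following construction shows that $n-5$ cannot be replaced by $n-4$ in Theorem A(a). It also shows that the bound $d_0$ in (c) must depend on $(X,L)$.

\begin{proposition}\label{prop:counter}
For every $d\ges1$ there are a smooth $1$-split fourfold $X$, an ample and globally generated $L\in\Pic(X)$, a smooth divisor $D\in|dL|$, and a non-split bundle $V$ of rank two such that $V_D$ splits. For $d=1$, the variety $X$ is Fano.
\end{proposition}

\begin{proof}
On $\PP^2\times\PP^2$, with coordinates $x_i$ and $y_j$, put
$$p_i:=x_i^{2d},\qquad q_i:=\sum_{j=0}^2a_{ij}y_j^{2d},\qquad F:=p_0q_0+p_1q_1+p_2q_2,$$
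where the matrix $(a_{ij})$ is general. The $q_i$ have no common zero, and $\{F=0\}$ is smooth by Bertini's theorem. Let $\pi:X=\{z^2=F\}\to\PP^2\times\PP^2$ be the double cover, $L:=\cO_X(1,1)$, and $D:=\{z=0\}\in|dL|$. The canonical bundle of $X$ is $L^{d-3}$.

The threefold $D$ is a smooth ample divisor both in $X$ and in $\PP^2\times\PP^2$. By the Grothendieck--Lefschetz theorem, the three Picard groups coincide. As $\pi_*\cO_X=\cO\oplus\cO(-d,-d)$ and $\PP^2\times\PP^2$ is $1$-split, $X$ is $1$-split.

Let $Q$ be the cokernel of $(p_i):\cO_X(-2d,0)\to\cO_X^{\oplus3}$. It is a bundle of rank two, with determinant $\cO_X(2d,0)$. Since $\sum p_iq_i=z^2$, the $q_i$ induce a surjection $\psi:Q\to\cO_{2D}(0,2d)$. We consider the elementary transformation
$$V:=\Ker\big(Q\to\cO_D(0,2d)\big),$$
which is locally free of rank two and contains $Q(-D)$. On one hand, $V/Q(-D)\cong\cO_D(2d,-2d)$. On the other hand, $\psi$ maps $V$ into $\Ker\big(\cO_{2D}(0,2d)\to\cO_D(0,2d)\big)\cong\cO_D(-d,d)$, and it maps $Q(-D)$ onto this sheaf. So $V$ surjects onto the direct sum of the two, and
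$$V_D\cong\cO_D(2d,-2d)\oplus\cO_D(-d,d).$$

If $V$ were split, the Krull--Schmidt theorem on $D$ would show that $\cO_X(-d,d)$ is a summand of $V\subset Q$. But on the fibres of the first projection $X\to\PP^2$, the bundle $Q$ is trivial and $\cO_X(-d,d)$ is ample. So there is no non-zero map $\cO_X(-d,d)\to Q$.
\end{proof}

\begin{example}\label{expl:sharp}
(i) The smooth quadric threefold is $2$-split. Its spinor bundle is indecomposable, and restricts to $\cO(-1,0)\oplus\cO(0,-1)$ on a smooth hyperplane section (cf. \cite{ottv}). So $n-4$ cannot be replaced by $n-3$ in Theorem A(b).

(ii) Any curve $C\subset\PP^2$ is the pre-image of a line under a finite morphism $\pi:\PP^2\to\PP^2$. The bundle $\pi^*\Omega^1_{\PP^2}$ splits on $C$. It does not split on $\PP^2$, because its first cohomology contains $H^1(\Omega^1_{\PP^2})\neq0$. By pulling back to $\PP^2\times\PP^k$, $k\ges2$, we see that for $(n-2)$-ample $L$ the criterion can fail for all $d$ and all $D\in|dL|$. For a line $C$, this example appears in \cite{ba}.
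\end{example}

Proposition \ref{prop:counter} and Example \ref{expl:sharp}(i) also propagate to higher dimensions. Indeed, the product of an $s$-split variety with $\PP^k$, $k>s$, is $s$-split, and the pull-back of an ample line bundle to this product is $k$-ample.


\appendix

\section{About asymptotically $1$-split varieties}\label{sct:asympt}

For line bundles $M_1,\dots,M_\rho$ and $u\in\ZZ^\rho$, we write $M^u:=\bigotimes M_j^{u_j}$ and $\|u\|:=1+\max|u_j|$. The first part of the next lemma is standard (cf. \cite[Example 1.2.33]{laz}, \cite{kur}).

\begin{lemma}\label{lm:growth}
\begin{enumerate}
\item[(i)] Let $F$ be a coherent sheaf on a projective scheme, with support of dimension at most $d$. Then $h^i(F\otimes M^u)=O(\|u\|^d)$, and this number changes by $O(\|u\|^{d-1})$ when one coordinate of $u$ changes by $1$.
\item[(ii)] If $X$ is asymptotically $1$-split, then $h^1(X,M^u)=o(\|u\|^n)$.
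\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on $d$, the case $d=0$ being clear. Write $M_j=\cO(B-B')$, where $B,B'$ are very ample divisors avoiding the associated points of $F$. Then $F\otimes M^u(-B')$ is a subsheaf of both $F\otimes M^u$ and $F\otimes M^u\otimes M_j$, and the induction hypothesis applies to the two quotients. This gives the second estimate, and the first one follows by summation.

(ii) Fix $k\ges1$. Let $m:=\lceil\|u\|/k\rceil$ and write $u=mu'+u''$, with $|u'_j|\les k$ and $|u''_j|\les m$. By (i),
$$h^1(M^u)\les h^1(M^{mu'})+Cm\|u\|^{n-1},$$
with $C$ independent of $k$. There are finitely many possibilities for $u'$, so $\limsup h^1(M^u)/\|u\|^n\les C/k$.
\end{proof}

\begin{proposition}\label{prop:psef}
Let $X$ be asymptotically $1$-split, $E\subset X$ a prime divisor, and $\tilde E$ a resolution of it. If the pull-back of $\lambda\in N^1(X)$ to $\tilde E$ is pseudo-effective, then $\lambda$ is pseudo-effective. In particular, $N^1(X)\to N^1(\tilde E)$ is injective.
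\end{proposition}

\begin{proof}
By adding small ample classes to $\lambda$, it is enough to prove that a line bundle $M$ is big whenever $M_E$ is big. After replacing $M$ by a power, Kodaira's lemma gives $M_E\cong A(R)$, with $A$ ample and $R$ an effective Cartier divisor on $E$. Let $I\subset J\subset\cO_X$ be the ideals of $E$ and $R$. Locally $I=(f)$ and $J=(f,g)$, where $g$ is not a zero divisor modulo $f$.

Let $j<m$. Locally, $I^jJ^{m-j}/I^{j+1}J^{m-j-1}$ is generated by $f^jg^{m-j}$ and is annihilated by $f$. So it maps isomorphically onto the subsheaf $\cO_E(-jE)(-(m-j)R)$ of $I^j/I^{j+1}$. Consequently, for $k\les m$, the sheaf $M^m\otimes(J^m/I^kJ^{m-k})$ embeds into $M^m_{kE}$, and it has a filtration with quotients
$$A^{m-j}\otimes M(-E)_E^{\,j},\qquad 0\les j<k.$$
Choose $c\ges1$ such that $A':=A^{c-1}\otimes M(-E)_E$ is globally generated, and take $m=2ck$. The quotients above are $A^{c(2k-j)}\otimes A'^j$. For $k\gg0$, they have no higher cohomology, by Fujita's vanishing theorem \cite[Theorem 1.4.35]{laz}. Each of them has at least $\delta k^{n-1}$ independent sections, for a fixed $\delta>0$. Hence $h^0(kE,M^{2ck})\ges\delta k^n$, and
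$$h^0(X,M^{2ck})\ \ges\ \delta k^n-h^1\big(X,(M^{2c}(-E))^{k}\big)\ =\ \delta k^n-o(k^n).$$
Thus $M$ is big. For the last statement, apply the first one to $\pm\lambda$.
\end{proof}


\section{About Bogomolov's inequality}\label{sct:bog}

Let $H$ be an ample class on $X$ and $\deg\lambda:=\lambda H^{n-1}$. Let $\mu_1\ges\dots\ges\mu_r$ be the Harder--Narasimhan slopes of a vector bundle $V$, counted with multiplicities. Bogomolov's inequality \cite[Theorem 7.3.1]{hl} and the Hodge index theorem, applied to each factor, give on any smooth projective variety
\begin{equation}\label{eq:classical}
(H^n)\cdot\big(2\ch_2(V)H^{n-2}\big)\les\sum\mu_i^2.
\end{equation}
If $2\ch_2(V)=\sum\lambda_i^2$, the contribution of $\lambda_i$ to the left-hand side is strictly less than $(\deg\lambda_i)^2$, unless $\lambda_i$ is proportional to $H$. We show that this loss can be avoided.

\begin{theorem}\label{thm:bog}
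Let $X$ be asymptotically $1$-split. If $2\ch_2(V)=\sum\lambda_i^2$ in $H^4(X,\QQ)$, with $\lambda_i\in N^1(X)$, then
$$\sum(\deg\lambda_i)^2\les\sum\mu_i^2.$$
\end{theorem}

The idea is to apply \eqref{eq:classical} on varieties over $X$ on which all the classes of $N^1(X)$ become almost proportional to the polarization. Let $\rho:=\dim N^1(X)$. We may assume that $\rho\ges2$, since otherwise the theorem is \eqref{eq:classical}. We write line bundles additively and omit pull-backs from the notation.

The slice $\{\deg=1\}$ of the pseudo-effective cone is compact, so it lies in a simplex with rational vertices. Hence there are line bundles $M_1,\dots,M_\rho$ of the same positive degree, whose classes form a basis of $N^1(X)$ and span a cone containing the pseudo-effective cone. Let $\Gamma\subset\Pic(X)$ be the group which they generate. We rescale the degree to a linear form $\alpha$ with $\alpha(M_j)=1$. Since the theorem is homogeneous, we measure from now on the degrees and the slopes $\mu_i$ by $\alpha$.

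Let $p:P:=\PP(M_1\oplus\dots\oplus M_\rho)\to X$ be the bundle of one-dimensional quotients, $\xi$ its tautological class, $N:=\dim P=n+\rho-1$, and $v:=\vol(\xi)$. We extend $\alpha$ to $N^1(P)$ by $\alpha(\xi):=1$. For a vector bundle $U$ on $X$ and $a\ges0$,
\begin{equation}\label{eq:push}
H^i(P,U(a\xi))=\bigoplus_{u_j\ges0,\ \sum u_j=a}H^i(X,U\otimes M^u).
\end{equation}
Effective elements of $\Gamma$ have non-negative coordinates. So $\phi(a):=h^0(P,a\xi)$ is the sum of $h^0(X,M)$ over \emph{all} $M\in\Gamma$ with $\alpha(M)=a$. It follows that, for $L\in\Gamma$ and $a\ges0$,
\begin{equation}\label{eq:phi}
h^0(P,a\xi+L)\les\phi(a+\alpha(L)),\quad\text{with equality if $-L$ is ample.}
\end{equation}
In particular,
\begin{equation}\label{eq:vol}
\vol(\eta)\les v\cdot\max\{\alpha(\eta),0\}^N,\quad\text{for all }\eta\in N^1(P).
\end{equation}
Taking $\eta$ ample, we see that $v>0$. So $\xi$ is big, and $\phi(a)=va^N/N!+o(a^N)$ by \cite[Example 11.4.7]{laz}.

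\begin{definition}
An \emph{approximation} of $\xi$ is a sequence of birational morphisms $Z_m\to P$, with $Z_m$ smooth and projective, together with nef $\QQ$-divisors $A_m$ on $Z_m$, such that $\xi-A_m$ is the class of an effective $\QQ$-divisor and $A_m^N\to v$.
\end{definition}

The proof of the next lemma is modelled on the orthogonality estimate in \cite{bdpp}. It uses Siu's inequality $\vol(F-G)\ges F^N-NF^{N-1}G$, for nef classes $F,G$ (cf. \cite[Theorem 2.2.15, Example 2.2.33]{laz}).

\begin{lemma}\label{lm:first}
Let $(Z_m,A_m)$ be an approximation of $\xi$. Let $U$ be a vector bundle on $X$, and $d$ a real number such that $\alpha(M)\les d$ for every line bundle $M$ with a non-zero map $M\to U$. If $K_m$ is a line bundle on $Z_m$ with a non-zero map to the pull-back of $U$, then
$$\limsup_m K_mA_m^{N-1}\les vd.$$
In particular, $\lambda A_m^{N-1}\to v\,\alpha(\lambda)$, for all $\lambda\in N^1(X)$.
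\end{lemma}

\begin{proof}
We drop the index $m$. After principalizing the vanishing ideal of $K\to U$, pulling back $A$, and adding the resulting effective divisor to $K$, we may assume that $K$ is a sub-bundle of $U$. This does not decrease $x:=KA^{N-1}$. Fix an ample divisor $H_0$ on $X$ such that $U^\vee(H_0)$ is globally generated. Then $H_0-K$ is nef.

The push-forward of the divisor class $K$ to $P$ has the form $M-a\xi$, with $M\in\Pic(X)$, and it still maps non-trivially to $U$. So $a\ges0$ and, by \eqref{eq:push}, some $M-\sum u_jM_j$ with $\sum u_j=a$ maps non-trivially to $U$ on $X$. Thus $\alpha(M-a\xi)\les d$. The volume does not decrease under push-forward or upon adding effective divisors. Hence \eqref{eq:vol} gives, for rational $t>0$ with $1+td>0$,
\begin{equation}\label{eq:upper}
\vol(A+tK)\les v(1+td)^N.
\end{equation}

The numbers $h:=H_0A^{N-1}$ are bounded, because $Nh\les(A+H_0)^N\les\vol(\xi+H_0)$. As $A^N\to v>0$, Siu's inequality yields an integer $C$ such that $CA-H_0$ is big for all large $m$. By replacing the nef factors one at a time, we deduce
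$$(A+tH_0)^{N-1}(H_0-K)\les(1+Ct)^{N-1}(h-x).$$
Now Siu's inequality for $A+tK=(A+tH_0)-t(H_0-K)$ gives
$$\vol(A+tK)\ges A^N+Nth-Nt(1+Ct)^{N-1}(h-x).$$
By comparing with \eqref{eq:upper}, we find
$$(1+Ct)^{N-1}x\ \les\ \frac{v(1+td)^N-A^N}{Nt}+\big((1+Ct)^{N-1}-1\big)h.$$
Let first $m\to\infty$, and then $t\to0$. For the last statement, take $U=K_m$ equal to a line bundle on $X$, and then to its dual.
\end{proof}

The hypothesis on $X$ enters through the next lemma. For a subvariety $Y\subset P$ of dimension $e\ges1$, the restricted volume is
$$\vol_{P|Y}(\xi):=\limsup_{a\to\infty}\frac{\rk\big(H^0(P,a\xi)\to H^0(Y,a\xi)\big)}{a^e/e!}.$$
Let $Z_m\to P$ be a resolution of the base ideal of $|m\xi|$ which is an isomorphism outside the base locus, and let $mA_m$ be the moving part. The generalized Fujita approximation theorem \cite[Theorem B]{elmnp} states that, if $Y$ is not contained in the augmented base locus $\mathbf B_+(\xi)$ and $Y_m\subset Z_m$ is its proper transform, then
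\begin{equation}\label{eq:fujita}
A_m^{e}\cdot Y_m\to\vol_{P|Y}(\xi),
\end{equation}
as $m\to\infty$ through sufficiently divisible integers.

\begin{lemma}\label{lm:second}
If $X$ is asymptotically $1$-split, there is an approximation of $\xi$, with all $A_m$ ample, such that $\lambda^2A_m^{N-2}\to v\,\alpha(\lambda)^2$ for all $\lambda\in N^1(X)$.
\end{lemma}

\begin{proof}
We start with the moving parts $A_m$ above. By \eqref{eq:fujita} for $Y=P$, they form an approximation of $\xi$.

Let $L\in\Gamma$ be very ample and $l:=\alpha(L)$. If $B,B'\in|L|$ are smooth and transverse, then $Y:=p^{-1}(B\cap B')$ is smooth of dimension $N-2$, and it is irreducible because $n\ges3$. Let $w(a)$ be the maximal rank of $H^0(P,a\xi)\to H^0(Y,a\xi)$ over all such pairs. By semi-continuity, it is attained on a dense open set. We fix a very general pair, so that the rank is $w(a)$ for all $a$, $Y\not\subset\mathbf B_+(\xi)$, and the pull-backs of $B$ and $B'$ intersect properly on every $Z_m$.

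Now take general $B_1,\dots,B_k,B'_1,\dots,B'_k\in|L|$. The scheme $Y':=p^{-1}\big((\sum B_i)\cap(\sum B'_j)\big)$ is reduced, and it has $k^2$ components of the form above. So the rank of $H^0(P,a\xi)\to H^0(Y',a\xi)$ is at most $k^2w(a)$. The Koszul resolution
$$0\to\cO_P(-2kL)\to\cO_P(-kL)^{\oplus2}\to I_{Y'}\to0$$
bounds the kernel of this map. Together with the equality in \eqref{eq:phi}, it gives
$$k^2w(a)\ \ges\ \phi(a)-2\phi(a-kl)+\phi(a-2kl)-h^1(P,a\xi-2kL).$$
Put $a=bk$, for a fixed integer $b>2l$. By \eqref{eq:push} and Lemma \ref{lm:growth}(ii), the last term is a sum of $O(k^{\rho-1})$ numbers which are uniformly $o(k^n)$, so it is $o(k^N)$. We divide by $k^N/N!$ and let $k\to\infty$:
$$N(N-1)\,b^{N-2}\vol_{P|Y}(\xi)\ \ges\ v\big(b^N-2(b-l)^N+(b-2l)^N\big).$$
For $b\to\infty$, this gives $\vol_{P|Y}(\xi)\ges vl^2$. On $Z_m$, the class $L^2$ is represented by an effective cycle containing $Y_m$. So \eqref{eq:fujita} implies
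\begin{equation}\label{eq:liminf}
\liminf_m L^2A_m^{N-2}\ges v\,\alpha(L)^2.
\end{equation}

By the Hodge index theorem, the quadratic forms
$$q_m(\lambda):=\frac{(\lambda A_m^{N-1})^2}{A_m^N}-\lambda^2A_m^{N-2}$$
are positive semi-definite on $N^1(X)$. Lemma \ref{lm:first} and \eqref{eq:liminf} show that $q_m(L)\to0$ for all very ample $L\in\Gamma$. These classes span $N^1(X)$, so $q_m\to0$, by the Cauchy--Schwarz inequality. Using Lemma \ref{lm:first} again, we obtain the required limit.

Finally, for large $m$, the divisor $A_m$ is nef and big. So there is an effective divisor $R_m$ such that $A_m-\varepsilon R_m$ is ample, for all small rational $\varepsilon>0$. We replace $A_m$ by $A_m-\varepsilon_mR_m$, with $\varepsilon_m$ so small that the limits of $A_m^N$ and of the quadratic forms $\lambda^2A_m^{N-2}$ are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bog}]
Take the approximation of Lemma \ref{lm:second}. Consider the Harder--Narasimhan filtration of the pull-back of $V$ to $Z_m$, with respect to $A_m$. Let $b_{m,1}\ges\dots\ges b_{m,r}$ be its slopes divided by $A_m^N$. The inequality \eqref{eq:classical} on $Z_m$ reads
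\begin{equation}\label{eq:onZ}
\sum_i\lambda_i^2A_m^{N-2}\les A_m^N\sum_ib_{m,i}^2.
\end{equation}
After passing to a subsequence, the ranks of the steps of the filtration do not depend on $m$. Let $s$ be one of them.

Tensor products and exterior powers of semi-stable sheaves are semi-stable modulo torsion (cf. \cite[Sections 3.1, 3.2]{hl}). So every line bundle $M$ on $X$ which maps non-trivially to $\bigwedge^sV$ satisfies $\alpha(M)\les\mu_1+\dots+\mu_s$. We apply Lemma \ref{lm:first} to the determinant of the step of rank $s$, and obtain
$$\limsup_m\,(b_{m,1}+\dots+b_{m,s})\les\mu_1+\dots+\mu_s.$$
The same lemma gives $b_{m,1}+\dots+b_{m,r}\to\mu_1+\dots+\mu_r$. In particular the $b_{m,i}$ are bounded, and we may assume that they converge to numbers $b_i$. Now Lemma \ref{lm:second}, \eqref{eq:onZ} and \eqref{eq:abel} yield
$$\sum\alpha(\lambda_i)^2\les\sum b_i^2\les\sum\mu_i^2,$$
which is the required inequality.
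\end{proof}


\end{document}
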